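\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\Np}{N_\phi}

\begin{document}

\title{Exact Integer Quantum Hall Ground States of Two-Component Bose Gases\\
with Saturated Contact Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an exactly solvable model of the bosonic integer quantum Hall effect in the lowest Landau level. For each integer $k\ge1$, the contact repulsion of a two-component Bose gas is kept for up to $k+1$ coincident atoms and is continued linearly for more. We prove that the ground state at filling $\nu=k+k$ is unique, for spheres of every size and for surfaces of every genus, and is the $k$th power of a resultant. Its Hall conductance is exactly $2k$ and is purely intercomponent. For $k=1$ it coincides with the Senthil-Levin wave function. For $k=2,3$ it has the shift and angular momentum of the unidentified states seen numerically at $\nu=4,6$. In the thermodynamic limit, the energy density exceeds an explicit linear function of $\nu$ precisely when $\nu<2k$. We also show that no positive interaction with a fixed body number has these states as zero modes in large systems. A size-independent gap is not established.
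\end{abstract}
\maketitle

Interacting bosons with a conserved particle number can form integer quantum Hall (IQH) states, which have no topological degeneracy and an even Hall conductance \cite{Chen,Lu}. Senthil and Levin proposed a realization in two-component Bose gases at filling $\nu=1+1$ and wrote down a trial wave function \cite{SL}. Furukawa and Ueda obtained evidence for this state by diagonalizing the contact interaction in the lowest Landau level (LLL) \cite{FU}, as did Wu and Jain \cite{WJ} and Regnault and Senthil \cite{RS}. Reference~\cite{FU} also reported gapped states at $\nu=4$ and $6$, whose nature was left open. Later studies mapped out the phase diagram \cite{FU17} and related the $\nu=2$ state to the Haldane chain \cite{NF}.

This evidence comes from small systems. The Laughlin state rests on firmer ground, since it is the unique zero mode of a short-range interaction at every size \cite{Haldane}. To our knowledge, no such Hamiltonian has been found for a bosonic IQH state in the LLL. The known solvable models are lattice models of rotors or integer currents \cite{GM,DW}. In the continuum, parent Hamiltonians have been built for unprojected composite-fermion states \cite{BONS}, while studies of projected ones have met obstructions \cite{CBS,SFJJ}.

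In this Letter, we construct the missing Hamiltonian, at every even filling. The idea is to penalize points that hold too \emph{few} atoms. Such a penalty is generated by the usual contact repulsion if its growth with the local atom number is saturated. We determine all zero modes of the penalty and compute the Hall conductance without approximation. The results hold for arbitrarily many atoms. They concern the saturated interaction, which has the same two-body part as the model of Ref.~\cite{FU} and differs from it by many-body terms.

We consider bosons with pseudospin $\alpha=\ua,\da$ in the LLL of a closed surface pierced by $\Np$ flux quanta. Let $\psi_\alpha(x)$ be the projected field operator and $K_\alpha(x)=[\psi_\alpha(x),\psi_\alpha^\dagger(x)]$. The operator
\begin{equation}
 n_x=\sum_\alpha \psi^\dagger_\alpha(x)\psi_\alpha(x)/K_\alpha(x)
\end{equation}
has integer eigenvalues. It counts the atoms in the coherent-state orbital at $x$, whose size is the magnetic length. On a sphere $K_\alpha=K$ is constant, and $d\mu=K\,d^2x$ satisfies $\int d\mu=\Np+1$ and $\int d\mu\,n_x=N$. The $SU(2)$-symmetric interaction of Ref.~\cite{FU} is then
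\begin{equation}\label{eq:Hint}
 H_{\rm int}=U\!\int\! d\mu\;\tfrac12 n_x(n_x-1),\qquad U=gK>0 .
\end{equation}
Our model is $H_k=U\int d\mu\,w_k(n_x)$, with
\begin{equation}\label{eq:w}
 w_k(n)=\begin{cases} n(n-1)/2, & n\le k+1,\\ kn-k(k+1)/2, & n\ge k .\end{cases}
\end{equation}
The difference $H_k-H_{\rm int}$ contains only contact terms of $k+2$ or more bodies. Separating the linear part gives
\begin{align}
 H_k&=U\left[kN-\tfrac12k(k+1)(\Np+1)\right]+UV_k,\label{eq:Hk}\\
 V_k&=\int d\mu\;v_k(n_x)\ \ge 0 ,\label{eq:Vk}
\end{align}
where $v_k(n)=(k-n)(k+1-n)/2$ for $n<k$ and $v_k(n)=0$ otherwise. In particular, $V_1=\int d\mu:\!e^{-n_x}\!:$ is an integral of projectors onto an empty orbital.

On a general surface of genus $h$ we take $V_k$ as the Hamiltonian, with $d\mu$ proportional to the area. We allow arbitrary boundary twists and different fluxes $\Np^\alpha\ge 2h+1$ for the two components. The LLL orbitals of component $\alpha$ form a space $E_\alpha$ of holomorphic sections, each with $\Np^\alpha$ zeros.

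To solve the model, we describe a state $\Psi$ by its overlap with condensates,
\begin{equation}\label{eq:F}
 F(A,B)=\langle\Psi|\,e^{\,b^\dagger_\ua[A]+b^\dagger_\da[B]}\,|0\rangle ,
\end{equation}
where $b^\dagger_\ua[A]$ and $b^\dagger_\da[B]$ create atoms in the orbitals $A\in E_\ua$ and $B\in E_\da$. The function $F$ is a polynomial of degree $N_\ua$ in $A$ and $N_\da$ in $B$. Every such polynomial corresponds to exactly one state.

Let $Z_x$ be the subspace on which $A(x)=B(x)=0$. The union $Z=\bigcup_xZ_x$ consists of the condensates whose two components share a vortex. It is the zero set of one irreducible polynomial, the resultant
\begin{equation}\label{eq:R}
 R(A,B)=c(B)\prod_{j=1}^{\Np^\da}A(\beta_j).
\end{equation}
Here $\beta_j$ are the zeros of $B$, and $c(B)\neq0$ for $B\ne0$. The degree of $R$ is $\Np^\da$ in $A$ and $\Np^\ua$ in $B$. These classical facts \cite{GKZ} are derived in the Supplemental Material (SM). Our central result is
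\begin{equation}\label{eq:main}
 V_k\Psi=0\quad\Longleftrightarrow\quad R^k\ \text{divides}\ F .
\end{equation}

To prove it, choose an orthonormal basis of $E_\alpha$ that starts with the coherent-state orbital at $x$. All other basis orbitals vanish at $x$. The first coordinates of $A$ and $B$ are therefore proportional to $A(x)$ and $B(x)$, and $n_x$ counts the total degree of $F$ in these two variables. Hence $v_k(n_x)\Psi=0$ if and only if $F$ vanishes to order at least $k$ on $Z_x$. The integrand in Eq.~\eqref{eq:Vk} is nonnegative and continuous in $x$, so $V_k\Psi=0$ if and only if this holds for all $x$. Now write $F=R^jG$ with $G$ not divisible by $R$. Since $R$ is irreducible, $Z$ contains a point at which $G\ne0$ and $dR\ne0$. There $F$ vanishes to order exactly $j$, so a zero mode has $j\ge k$. Conversely, $R$ vanishes on each $Z_x$, so any multiple of $R^k$ vanishes there to order $k$. This proves Eq.~\eqref{eq:main}.

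Comparing degrees, we see that zero modes exist if and only if $N_\ua\ge k\Np^\da$ and $N_\da\ge k\Np^\ua$. Among all states with $N=k(\Np^\ua+\Np^\da)$ there is exactly one zero mode $\Psi_k$, given by
\begin{equation}\label{eq:Psi}
 F=R^k,\qquad N_\ua=k\Np^\da,\quad N_\da=k\Np^\ua .
\end{equation}
The ground state is thus nondegenerate in every genus. For equal fluxes, the relation $N=\nu(\Np+\delta)$ holds with $\nu=2k$ and shift $\delta=0$. On a sphere, uniqueness forces the total angular momentum and pseudospin to vanish, and the energy is the first term of Eq.~\eqref{eq:Hk}. The zero modes with $q_\alpha$ additional atoms of component $\alpha$ number
\begin{equation}
 \prod_\alpha\binom{\dim E_\alpha+q_\alpha-1}{q_\alpha}.
\end{equation}
This is the counting of free bosons of unit charge, with no fractionalization.

Equation~\eqref{eq:Psi} shows that a flux quantum of one component binds $k$ atoms of the other. The corresponding transport coefficients are the Chern numbers $C_{\alpha\beta}$ of the ground state on a torus, taken over the twist angles $(\theta^\alpha_x,\theta^\beta_y)$ \cite{NTW}. They are well defined because $\Psi_k$ is nondegenerate for all twists. In the SM we prove that, for every $\Np\ge3$,
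\begin{equation}\label{eq:C}
 C=\begin{pmatrix}0&k\\k&0\end{pmatrix},
\end{equation}
where a filled fermionic LLL has $C=1$. The total Hall conductance $\sum_{\alpha\beta}C_{\alpha\beta}$ is $2k$. For $k=1$, Eq.~\eqref{eq:C} is the response of the Chern-Simons theory of Refs.~\cite{Lu,SL}. We call $\Psi_k$ an IQH state on account of its uniqueness and of Eq.~\eqref{eq:C}.

For $k=1$ we can also identify the wave function. With $z_i$ and $w_j$ the positions of the two components, we show in the SM that on a sphere
\begin{equation}\label{eq:SL}
 \Psi_1\propto P_{\rm LLL}\prod_{i<j}|z_i-z_j|^2|w_i-w_j|^2\prod_{i,j}(z_i-w_j).
\end{equation}
This is the trial state of Ref.~\cite{SL}, with the exact LLL projection. Wu and Jain found that its overlap with the ground state of $H_{\rm int}$ is $0.943$ for $N=12$ and $0.888$ for $N=14$ \cite{WJ}. At these sizes, therefore, saturating the interaction changes the ground state only moderately.

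We next turn to the thermodynamic limit. A Hamiltonian could lack zero modes below $\nu=2k$ for a global reason, at a cost in energy that is not extensive. This does not happen here. For every $\nu_0<2k$ there is an $\varepsilon>0$ such that, on all sufficiently large spheres,
\begin{equation}\label{eq:thermo}
 V_k\ge\varepsilon\,(\Np+1)\quad\text{whenever}\quad N\le\nu_0\Np .
\end{equation}
The proof is given in the SM. The ground-state energy of $H_k$ per flux quantum thus tends to $U[k\nu-k(k+1)/2]$ for $\nu\ge2k$, and stays strictly above this line for each $\nu<2k$. The IQH filling is the end point of the linear branch, just as the Laughlin filling is the end point of the zero-energy branch of a pseudopotential. The roles of particles and holes are interchanged.

One may ask whether the many-body terms can be avoided. Within the usual pseudopotential framework they cannot. We prove in the SM that, on a sphere, the $p$-body reduced density matrix of $\Psi_k$ is strictly positive for
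\begin{equation}\label{eq:nogo}
 2p\le\Np+1 .
\end{equation}
Hence no nonzero positive $p$-body interaction, of any range, annihilates $\Psi_k$ once $\Np\ge 2p-1$.

The states with $k\ge2$ bear on the question left open in Ref.~\cite{FU}. There, IQH states were disfavored at $\nu=4,6,\dots$ because their simplest $K$ matrices are not symmetric in the two components. This objection does not apply to $\Psi_k$, which is a pseudospin singlet. It also has zero shift and zero angular momentum, as the observed states do. On a thin cylinder it reduces to the spin-$k$ valence-bond solid (see the SM), in accord with the spin-$\nu/2$ chain derived for $H_{\rm int}$ in Ref.~\cite{NF}. We therefore propose $\Psi_2$ and $\Psi_3$ as candidates. Their overlaps with the ground states of $H_{\rm int}$ remain to be computed.

Finally, we comment on the limits of these results and on their use in experiments. We have not proved a size-independent gap or the decay of correlations. For the Laughlin pseudopotential, such a gap was established only recently (see Ref.~\cite{SK}). As with Laughlin states of large exponent, $\Psi_k$ may crystallize at large $k$. Nor have we proved that $H_1$ and $H_{\rm int}$ lie in the same phase. Independently of the Hamiltonian, however, Eq.~\eqref{eq:main} gives a local signature of the IQH state. Among all LLL states with $N=2\Np$, only $\Psi_1$ never leaves a coherent-state orbital empty, whereas Poissonian atoms at the same density do so with probability $e^{-2}$. This vacancy probability is a natural quantity to measure with single-atom resolution.

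\appendix
\section{Supplemental Material}

We write $M=\Np$ when the two fluxes are equal.

\subsection{The resultant on a closed surface}

Since $\Np^\alpha\ge2h+1$, the line bundles are very ample. Evaluations of $E_\alpha$ at two distinct points are then linearly independent, and a generic orbital has simple zeros.

Let $D=\dim E_\ua+\dim E_\da$. The spaces $Z_x$ have dimension $D-2$ and form a vector bundle over the surface. Its total space is an irreducible variety of dimension $D-1$. The projection of this variety to $E_\ua\oplus E_\da$ is proper, because the surface is compact. It is finite-to-one away from the origin, because a nonzero orbital has finitely many zeros. The image $Z$ is thus an irreducible hypersurface, defined by an irreducible polynomial $R$. As $Z$ is invariant under separate rescalings of $A$ and $B$, $R$ is homogeneous in each.

For $B\ne0$, the polynomial $R(\cdot,B)$ vanishes exactly on the hyperplanes $A(\beta_j)=0$. For generic $B$ there are $\Np^\da$ distinct hyperplanes. Also, $R(\cdot,B)$ has no repeated factor for generic $B$, since $R$ is irreducible. This gives Eq.~\eqref{eq:R} for generic $B$. By continuity it holds for all $B\neq0$, with zeros counted with multiplicity. Exchanging the components gives the degree in $B$.

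On a sphere, in the stereographic coordinate $z$, we have
\begin{equation}\label{eq:AB}
 A(z)=\sum_{m=0}^M\binom Mm^{1/2}a_mz^m ,
\end{equation}
and similarly $B(z)$ with coefficients $b_m$. The $a_m$ and $b_m$ are orthonormal coordinates, and $R$ is the Sylvester determinant of the two polynomials.

\subsection{Identification of the wave function}

Here we prove Eq.~\eqref{eq:SL}. The one-particle measure is $(1+|z|^2)^{-M-2}d^2z$. On the sphere, $|z_i-z_j|^2$ in Eq.~\eqref{eq:SL} stands for the squared chord distance, which supplies a factor $(1+|z|^2)^{-(M-1)}$ for each particle. Let $\Delta$ denote the Vandermonde determinant. The remaining factor is $\pm\Delta(z,w)\overline{\Delta(z)}\,\overline{\Delta(w)}$, where $\Delta(z,w)$ involves all $2M$ coordinates.

The projection drops out of Eq.~\eqref{eq:F}, since the condensate lies in the LLL. With $d\lambda=(1+|z|^2)^{-2M-1}d^2z$ for each particle, the trial state has
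\begin{equation}
 F\propto\int\!\prod d\lambda\;\overline{\Delta(z,w)}\,\Delta(z)\Delta(w)\prod_{i=1}^MA(z_i)B(w_i).
\end{equation}
By antisymmetry, we may replace $\Delta(z)$ by $M!\prod_iz_i^{i-1}$, and likewise $\Delta(w)$. The integral then becomes a $2M\times2M$ determinant. Its row $c=0,\dots,2M-1$ has the entries
\begin{equation}
 \int\! d\lambda\,\bar z^c z^{i-1}A,\qquad \int\! d\lambda\,\bar z^cz^{i-1}B\qquad(1\le i\le M).
\end{equation}
Monomials are orthogonal for $d\lambda$. Up to a positive factor depending only on $c$, these entries are the coefficients of $z^c$ in $z^{i-1}A$ and $z^{i-1}B$. They form the Sylvester matrix, so $F\propto R$.

\subsection{Derivation of the Hall conductance}

We regard orbitals on a torus as functions on the covering plane with twisted boundary conditions. An orbital is a product of $M$ theta functions and a nonvanishing factor. It is determined up to scale by its zeros. These are constrained only through their sum, which is an affine bijection from the torus of twist angles to the spatial torus \cite{HR}.

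Fix distinct nonzero points $p_1,\dots,p_{M-1}$ and $q_1,\dots,q_{M-1}$. For each $\theta^\ua$ there is one line of orbitals $A$ vanishing at all the $p_i$. Its last zero $p$ serves as a coordinate on the $\theta^\ua$ torus. These lines form a bundle $\mathcal A$. Define $\mathcal B$ and $q$ in the same way from the $q_j$.

The Poincar\'e duals of the sets $\{p=\text{const}\}$, $\{q=\text{const}\}$ and $\{p=q\}$ are
\begin{align}
 \omega_\alpha&=\frac{s}{4\pi^2}\,d\theta^\alpha_x\wedge d\theta^\alpha_y\qquad(\alpha=\ua,\da),\\
 \omega_\Delta&=\frac{s}{4\pi^2}\,d(\theta^\ua_x-\theta^\da_x)\wedge d(\theta^\ua_y-\theta^\da_y),
\end{align}
with a common orientation sign $s=\pm1$. Evaluation of $A$ at the origin is a section of $\mathcal A^*$ with one simple zero, at $p=0$. Thus $c_1(\mathcal A^*)=\omega_\ua$, and similarly $c_1(\mathcal B^*)=\omega_\da$.

Let $\mathcal G$ be the line bundle of ground states over the four twist angles. Projecting $A^{\otimes kM}\otimes B^{\otimes kM}$ onto the ground state defines a section of $\mathcal G\otimes(\mathcal A^*)^{kM}\otimes(\mathcal B^*)^{kM}$. By Eqs.~\eqref{eq:R} and \eqref{eq:Psi}, this section is locally a continuous nonvanishing factor times
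\begin{equation}
 \Big[\vartheta(p-q)\prod_{j}\vartheta(p-q_j)\prod_i\vartheta(p_i-q)\Big]^k ,
\end{equation}
where $\vartheta$ is the odd theta function. Equating the first Chern class to the class of the zero set, we obtain
\begin{equation}
\begin{split}
 c_1(\mathcal G)&+kM(\omega_\ua+\omega_\da)\\
 &=k\left[\omega_\Delta+(M-1)(\omega_\ua+\omega_\da)\right].
\end{split}
\end{equation}
Therefore
\begin{equation}\label{eq:c1}
 c_1(\mathcal G)=-\frac{sk}{4\pi^2}\left(d\theta^\ua_x\wedge d\theta^\da_y+d\theta^\da_x\wedge d\theta^\ua_y\right).
\end{equation}

To fix the sign convention, consider a filled fermionic LLL. Evaluating its Slater determinant at $M$ fixed distinct points gives a section of the dual bundle. This section has one simple zero, at the twist for which some orbital vanishes at all of these points. The filled level thus has $c_1=-s\,d\theta_x\wedge d\theta_y/4\pi^2$. Comparison with Eq.~\eqref{eq:c1} yields Eq.~\eqref{eq:C}.

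\subsection{Energy density below $\nu=2k$}

Here we prove Eq.~\eqref{eq:thermo}. We use the Fock norm on polynomials in $a_m,b_m$. For a nonzero vector $u$, let $P[u]$ project onto states with fewer than $k$ atoms in the orbital with coordinates $u\cdot a$ and $u\cdot b$. Let $I[u]$ be the ideal generated by these two linear forms. Then $\|P[u]F\|$ is the distance from $F$ to $I[u]^k$. We write $P_x$ and $I_x$ when the forms are $A(x)$ and $B(x)$.

Suppose that Eq.~\eqref{eq:thermo} fails. There is then a sequence $M\to\infty$, with $N\le\nu_0M$, along which the lowest eigenvalue of $V_k$ is $o(M)$. Take the uniform mixture of the lowest eigenstates and purify it, so that $F$ has unit norm and takes values in an auxiliary Hilbert space. Rotational invariance has two consequences. First, $\epsilon_M=\|P_xF\|$ is independent of $x$, and it tends to zero because $v_k(n_x)\ge P_x$. Second, every normalized orbital has mean occupation $N/(M+1)\le\nu_0$.

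Choose an integer $r\ge1$ with $\nu_0(r+1)<2kr$, and set
\begin{equation}
 W=\sum_{m<r}(r-m)\,\hat n_m ,
\end{equation}
where $\hat n_m$ counts atoms of both components in orbital $m$. Then
\begin{equation}\label{eq:W}
 \langle W\rangle\le\nu_0\,r(r+1)/2<kr^2 .
\end{equation}
Let $F_w$ be the part of $F$ with $W=w$. We show by induction that $\|F_w\|\to0$ for every $w<kr^2$, which contradicts Eq.~\eqref{eq:W}. Fix such a $w$, and assume the claim for all smaller values. The induction step has three parts.

\emph{(i) Rescaling.} For $0<t<1$, the contraction $t^W$ acts by the substitution $a_m\to t^{r-m}a_m$, $b_m\to t^{r-m}b_m$ for $m<r$. Fix $y\in\mathbb C$ and put $x=ty/\sqrt M$. The substitution maps $A(x)$ to $t^r\,u_t\cdot a$, and likewise for $B$, where
\begin{equation}
 (u_t)_m=\gamma_m\,y^m\,t^{\max(m-r,0)},\qquad \gamma_m^2=\binom Mm M^{-m}.
\end{equation}
Note that $\gamma_m^2\le1/m!$, with equality as $M\to\infty$. Since $t^W$ maps $I_x^k$ into $I[u_t]^k$, we have $\|P[u_t]\,t^WF\|\le\epsilon_M$. Expanding in $t$ and dividing by $t^w$ gives
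\begin{equation}\label{eq:step1}
 \|P[u_t]F_w\|\le t^{-w}\Big(\epsilon_M+\sum_{w'<w}\|F_{w'}\|\Big)+t .
\end{equation}

\emph{(ii) Removal of the higher orbitals.} Let $u_0$ be the truncation of $u_t$ to $m\le r$. For $y=0$ we have $u_t=u_0$, so take $y\neq0$. The vector $u_t-u_0$ is orthogonal to $u_0$ and has norm at most $te^{|y|^2/2}$, while $\|u_0\|\ge1$. The angle $\varphi$ between $u_t$ and $u_0$ is thus at most $te^{|y|^2/2}$.

Let $\Pi$ project onto states with at most $\Lambda$ atoms in the orbitals $0,\dots,r$ and the orbital along $u_t-u_0$ taken together. It commutes with $W$, $P[u_0]$ and $P[u_t]$. The last two are conjugate by a two-orbital rotation through $\varphi$, whose generator commutes with $\Pi$ and has norm at most $\Lambda$ on its range. Hence
\begin{equation}
 \|(P[u_t]-P[u_0])\Pi\|\le2\varphi\Lambda .
\end{equation}
Markov's inequality gives $\|(1-\Pi)F_w\|^2\le(r+2)\nu_0/\Lambda$. Combining these bounds with Eq.~\eqref{eq:step1} and the induction hypothesis, we find
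\begin{equation}
\begin{split}
 \limsup_{M\to\infty}\|P[u_0]F_w\|\le{}& t+2\Lambda te^{|y|^2/2}\\
 &+\sqrt{(r+2)\nu_0/\Lambda}.
\end{split}
\end{equation}
Let $t\to0$ and then $\Lambda\to\infty$. This proves that $\|P[u_0(y)]F_w\|\to0$ for every fixed $y$.

\emph{(iii) Local divisibility.} Let $\mathcal E$ be the finite-dimensional space of polynomials in $a_m,b_m$ $(m\le r)$ with $W=w$ and degree at most $\Lambda$. Take first $\gamma_m^2=1/m!$, and suppose that $G\in\mathcal E$ is annihilated by $P[u_0(y)]$ for all $y$. Then $G$ vanishes to order $k$ whenever the two polynomials truncated at degree $r$ have a common zero. Such pairs are dense in the zero set of their resultant $R_r$. As in the proof of Eq.~\eqref{eq:main}, $R_r^k$ divides $G$.

Up to a constant, $R_r$ is $(a_rb_r)^r$ times the product of the $r^2$ differences between the zeros of the two polynomials. The substitution $t^W$ multiplies every zero by $t$ and fixes $a_r$ and $b_r$. Thus $R_r$ has $W=r^2$. Since $w<kr^2$, we conclude that $G=0$.

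By finite dimensionality, there are finitely many points $y_j$ and a constant $c>0$ such that
\begin{equation}\label{eq:local}
 \sum_j\|P[u_0(y_j)]G\|^2\ge c\|G\|^2\qquad(G\in\mathcal E).
\end{equation}
By continuity in $\gamma_m$, this holds with $c/2$ for all large $M$. It is unchanged by tensoring with the other orbitals and the auxiliary space.

Let $\Pi'$ project onto at most $\Lambda$ atoms in the orbitals $0,\dots,r$. It commutes with $W$ and with each $P[u_0(y_j)]$. Part (ii) and Eq.~\eqref{eq:local} therefore give $\|\Pi'F_w\|\to0$. Since $\|(1-\Pi')F_w\|^2\le(r+1)\nu_0/\Lambda$ and $\Lambda$ is arbitrary, $\|F_w\|\to0$. This completes the induction and proves Eq.~\eqref{eq:thermo}.

\subsection{Absence of few-body parent interactions}

A null vector of the $p$-body density matrix corresponds to a homogeneous differential operator $\mathcal D$ in $a_m,b_m$, of order $p$ and with constant coefficients, such that $\mathcal DR^k=0$. We show that $\mathcal D=0$ under the condition \eqref{eq:nogo}.

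Take distinct finite points $x_1,\dots,x_p$, and a polynomial $B$ with $M$ simple finite zeros that include them. Choose $A$ vanishing at the $x_i$ and at no other zero of $B$. Since $2p\le M+1$, the values and first derivatives of $A$ at the $x_i$ can be prescribed independently. The ratios $s_i=A'(x_i)/B'(x_i)$ therefore range over a nonempty open subset of $\mathbb C^p$.

Under a variation $\delta B$, the zero $x_i$ moves by $-\delta B(x_i)/B'(x_i)$ to first order. By Eq.~\eqref{eq:R}, the lowest-order Taylor term of $R^k$ at $(A,B)$ is a nonzero multiple of $\prod_il_i^k$, where
\begin{equation}
 l_i=\delta A(x_i)-s_i\,\delta B(x_i).
\end{equation}
The operator $\mathcal D$ annihilates each homogeneous Taylor term separately, so $\mathcal D\prod_il_i^k=0$. The $l_i$ are linearly independent and can be completed to a coordinate system. In these coordinates, the coefficient of $\prod_il_i^{k-1}$ in $\mathcal D\prod_il_i^k$ is $k^p\,\mathcal D(l_1\cdots l_p)$. Hence $\mathcal D(l_1\cdots l_p)=0$.

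This expression is polynomial in the $x_i$ and $s_i$, so it vanishes for all of their values. The forms $\delta A(x)-s\,\delta B(x)$ span all linear forms. Their $p$-fold products thus span all homogeneous polynomials of degree $p$, and $\mathcal D=0$.

\subsection{Thin-cylinder limit}

On a cylinder of circumference $L$, keep $M+1$ consecutive orbitals. Then $A=\sum_ma_me^{-\kappa m^2}\zeta^m$, with $\zeta=e^{2\pi z/L}$, $\kappa=2\pi^2\ell^2/L^2$ and $\ell$ the magnetic length. For generic coefficients and $\kappa\to\infty$, the zeros of $B$ are $\beta_j\simeq-(b_{j-1}/b_j)e^{\kappa(2j-1)}$. The terms $m=j-1$ and $m=j$ dominate $A(\beta_j)$. Up to normalization, $R=b_M^M\prod_jA(\beta_j)$ therefore tends to
\begin{equation}
\begin{split}
 &b_M^M\prod_{j=1}^M\frac{b_{j-1}^{\,j-1}}{b_j^{\,j}}\,(a_{j-1}b_j-a_jb_{j-1})\\
 &\qquad=\prod_{j=1}^M(a_{j-1}b_j-a_jb_{j-1}).
\end{split}
\end{equation}
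Its $k$th power is the Schwinger-boson form of the spin-$k$ valence-bond solid \cite{AAH}.

\subsection{Comments on related works}

The $k=1$ wave function is due to Senthil and Levin \cite{SL}. Its factorization into Slater determinants, which we used to reach the Sylvester form, is the composite-fermion or parton form of Refs.~\cite{WJ,GV}. In first quantization, $\Psi_k$ is a symmetrized product of $k$ copies of $\Psi_1$. Wu and Jain mentioned such products of composite-fermion states as possible trial states \cite{WJ}. The connection of even fillings with integer-spin chains is due to Nakagawa and Furukawa \cite{NF}. Resultants and their degenerations are classical \cite{GKZ}, and Eq.~\eqref{eq:c1} is an elementary form of the Chern class of the Deligne pairing \cite{Deligne}. Binary invariants were applied to one-component quantum Hall states in Ref.~\cite{Pakatchi}.

To our knowledge, the Hamiltonian \eqref{eq:Vk}, its solution \eqref{eq:main}, and the results \eqref{eq:C}, \eqref{eq:thermo} and \eqref{eq:nogo} for its ground states are new. The rotor model of Ref.~\cite{DW} is complementary to ours. It consists of commuting projectors and is thus gapped, but it requires a lattice of rotors. The present model describes atoms in a uniform field, with the Hilbert space, symmetries and two-body interaction of Ref.~\cite{FU}.

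\begin{thebibliography}{99}
\bibitem{Chen} X. Chen, Z.-C. Gu, Z.-X. Liu, and X.-G. Wen, Phys. Rev. B {\bf 87}, 155114 (2013).
\bibitem{Lu} Y.-M. Lu and A. Vishwanath, Phys. Rev. B {\bf 86}, 125119 (2012).
\bibitem{SL} T. Senthil and M. Levin, Phys. Rev. Lett. {\bf 110}, 046801 (2013).
\bibitem{FU} S. Furukawa and M. Ueda, Phys. Rev. Lett. {\bf 111}, 090401 (2013); arXiv:1304.5716.
\bibitem{WJ} Y.-H. Wu and J. K. Jain, Phys. Rev. B {\bf 87}, 245123 (2013); arXiv:1304.7553.
\bibitem{RS} N. Regnault and T. Senthil, Phys. Rev. B {\bf 88}, 161106(R) (2013).
\bibitem{FU17} S. Furukawa and M. Ueda, arXiv:1703.07222.
\bibitem{NF} M. Nakagawa and S. Furukawa, Phys. Rev. B {\bf 95}, 165116 (2017); arXiv:1701.01127.
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf 51}, 605 (1983).
\bibitem{GM} S. D. Geraedts and O. I. Motrunich, Ann. Phys. (N.Y.) {\bf 334}, 288 (2013).
\bibitem{DW} M. DeMarco and X.-G. Wen, arXiv:2102.13057.
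\bibitem{BONS} S. Bandyopadhyay, G. Ortiz, Z. Nussinov, and A. Seidel, arXiv:1910.07725.
\bibitem{CBS} L. Chen, S. Bandyopadhyay, and A. Seidel, arXiv:1702.00706.
\bibitem{SFJJ} G. J. Sreejith, M. Fremling, G. S. Jeon, and J. K. Jain, arXiv:1809.06325.
\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky, {\it Discriminants, Resultants, and Multidimensional Determinants} (Birkh\"auser, Boston, 1994).
\bibitem{NTW} Q. Niu, D. J. Thouless, and Y.-S. Wu, Phys. Rev. B {\bf 31}, 3372 (1985).
\bibitem{SK} M. G. Scheer and E. Khalaf, arXiv:2610.18854, and references therein.
\bibitem{HR} F. D. M. Haldane and E. H. Rezayi, Phys. Rev. B {\bf 31}, 2529 (1985).
\bibitem{AAH} D. P. Arovas, A. Auerbach, and F. D. M. Haldane, Phys. Rev. Lett. {\bf 60}, 531 (1988).
\bibitem{GV} T. Grover and A. Vishwanath, arXiv:1210.0907.
\bibitem{Deligne} P. Deligne, Contemp. Math. {\bf 67}, 93 (1987).
\bibitem{Pakatchi} H. Pakatchi, arXiv:1807.01811.
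\end{thebibliography}

\end{document}
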